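\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\title{The plus closure test ideal commutes with neither localization nor completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection of the trace ideals of all finite covers of an excellent
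domain is the test ideal of plus closure. For a large class of $F$-pure
rings, Datta and Tucker proved that one cover computes this ideal and that
it commutes with localization, Henselization and completion. They expected
the last two properties to persist without $F$-purity. We show that all four
properties fail for normal domains, in every prime characteristic. We then
prove a corrected statement for all $F$-finite domains: the largest subideal
fixed by the Cartier algebra is determined by one generically \'etale cover
and defines the non-splinter locus. This subideal commutes with localization
and, for normal local rings, with Henselization and completion.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a noetherian domain. The \emph{trace} of a finite $R$-algebra $S$
is the ideal
\[
\tau_{S/R}=\{\varphi(1):\varphi\in\Hom_R(S,R)\}.
\]
Following Datta and Tucker \cite{DT}, put $\tau_R=\bigcap_S\tau_{S/R}$, where
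$S$ runs over the finite extension domains of $R$. Then $R$ is a splinter
exactly when $\tau_R=R$. If $R$ is excellent, $\tau_R$ is the test ideal
$\bigcap_I(I:IR^+\cap R)$ of plus closure \cite[Prop.~4.1.4]{DT}.

To use $\tau_R$ as one uses a multiplier ideal, one needs it to define a
coherent sheaf and to be computable on the completion. In prime
characteristic this is known in two situations. If $R$ is normal, $F$-finite
and $\mathbf Q$-Gorenstein, Blickle, Schwede and Tucker \cite{BST15} showed
that $\tau_R$ is the trace of one cover and equals the big tight closure test
ideal $\tau_b(R)$; see \cite{CEMS18} for rings with finitely generated
anticanonical algebra. If $R$ is $F$-finite and $F$-pure, $\tau_R$ is again
the trace of one cover \cite[Thm.~4.3.1]{DT}, and this is how Datta and Tucker
obtain the openness of the splinter locus. For normal local $R$ they deduce
\[
\tau_RR^h=\tau_{R^h}\qquad\text{and}\qquad\tau_R\widehat R=\tau_{\widehat R}.
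\]
After \cite[Prop.~1.0.4]{DT} they state the expectation that these equalities
need no hypothesis on the characteristic or the singularities. Our main
result disproves both equalities. It also shows that the ideals
$\tau_{\cO_{X,x}}$ need not be the stalks of a coherent sheaf.

\begin{theorem}[see Theorems \ref{thm:loc} and \ref{thm:hens}]\label{thm:A}
Let $p$ be any prime and let $k=\overline{\mathbf F}_p$.
\begin{enumerate}
\item There is a three-dimensional normal Cohen--Macaulay domain $R$ of
finite type over $k$, with a prime $\fp$ of height two, such that
\[
\tau_{R_\fm}R_\fp\subsetneq\tau_{R_\fp}
\quad\text{for every maximal ideal }\fm\supseteq\fp.
\]
Neither $\tau_R$ nor any of these $\tau_{R_\fm}$ is the trace of a finite
extension domain.
\item There is a four-dimensional normal local domain $Q$, essentially of
finite type over $k$, such that
\[
\tau_QQ^h\subsetneq\tau_{Q^h}\qquad\text{and}\qquad
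\tau_Q\widehat Q\subsetneq\tau_{\widehat Q}.
\]
\end{enumerate}
\end{theorem}

\noindent Three is the least possible dimension in (1); see Remark
\ref{rem:end}.

Our second result says that the failure is always nilpotent for the action of
the Cartier algebra, and that a good theory remains once this nilpotent part
is removed. For an ideal $I$ of an $F$-finite ring $R$, let
\[
\Phi(I)=\sum_{e\geq1}\ \sum_{\varphi\in\Hom_R(F^e_*R,R)}\varphi(F^e_*I).
\]

\begin{theorem}[see Theorem \ref{thm:stable}]\label{thm:B}
Let $R$ be a noetherian $F$-finite domain and let $\sigma_R=\Phi^n(\tau_R)$
for $n\gg0$.
\begin{enumerate}
\item There is a generically \'etale finite extension domain $S$ with
$\sigma_R=\Phi^n(\tau_{S/R})$ for $n\gg0$.
\item The ideal $\sigma_R$ commutes with localization. If $R$ is normal and
local, it commutes with Henselization and completion.
\item Both $\sigma_R$ and $\tau_R$ define the non-splinter locus of $R$.
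\end{enumerate}
\end{theorem}

\noindent When $R$ is $F$-pure we have $\sigma_R=\tau_R$. Thus Theorem
\ref{thm:B} extends the $F$-finite results of \cite{DT} quoted above to
arbitrary singularities, and Theorem \ref{thm:A} shows that the passage from
$\tau_R$ to $\sigma_R$ is needed. Our results do not decide whether splinters
are $F$-regular, and they say nothing about mixed characteristic.

The examples are built from cones over a curve $C$ of genus two, polarized by
$\omega_C\otimes M^{-1}$ with $M$ of degree zero. Whether the elements of
degree one lie in all traces depends on whether finite covers kill
$H^1(C,M)$. If $M$ is torsion, they do, and they continue to do so on every
infinitesimal deformation of $M$. If $M$ is generic, they do not. A family of
such cones gives (1). For (2) we take two polarizations, one of each kind,
that are exchanged by monodromy. They can be told apart on the Henselization
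but not on the local ring.

The main difficulty is to bound $\tau_{S/R}$ from below for \emph{every} cover
$S$, graded or not. We attach to $S$ a Cartier module and push it forward to
$C$. Anderson's contraction principle \cite{And00} reduces us to a coherent
submodule, for which we prove a vanishing statement. That statement is an
elementary relative of the generic vanishing theorem of Hacon and Patakfalvi
\cite{HP16}.

The contrast between algebraic and transcendental parameters goes back to the
counterexample of Brenner and Monsky to the localization of tight closure
\cite{BM10}; see also \cite{Bre06}. Plus closure itself does commute with
localization, so in our setting the failure is a property of the test ideal
alone. For the annihilation of cohomology by finite covers, and its limits
for nef line bundles, see \cite{Bha12}. Theorem \ref{thm:B} rests on the
finiteness theorems of Blickle and B\"ockle \cite{BB11} and on Blickle's
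theory of Cartier algebras \cite{Bli13}.

\medskip
\noindent\emph{Structure of the paper:} Section \ref{sec:prelim} collects
facts on traces and Cartier modules. Section \ref{sec:cones} proves Theorem
\ref{thm:A}. Section \ref{sec:stable}, which is independent of it, proves
Theorem \ref{thm:B}.

\medskip
\noindent\emph{Conventions:} From now on all rings have characteristic $p>0$,
and $F$ is the absolute Frobenius. A \emph{cover} of $R$ is a finite
$R$-algebra $S$ with $\Spec S\to\Spec R$ surjective. For an $\mathbf N$-graded
ring $R$ we write $R_{\geq n}=\bigoplus_{i\geq n}R_i$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces}
We need the following facts from \cite{DT}.

\begin{proposition}\label{prop:DT}
Let $R$ be a noetherian ring and $S$ a cover of $R$.
\begin{enumerate}
\item If $R\to R'$ is flat, then $\tau_{S/R}R'=\tau_{S\otimes_RR'/R'}$.
\item $\Phi(\tau_{S/R})\subseteq\tau_{S/R}$.
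\end{enumerate}
Suppose in addition that $R$ is a domain.
\begin{enumerate}\setcounter{enumi}{2}
\item $\tau_R\subseteq\tau_{S/R}$.
\item If $R'$ is a nonzero localization of $R$, then
$\tau_RR'\subseteq\tau_{R'}$. Equality holds if $\tau_R$ is the trace of a
finite extension domain.
\item If $R$ is excellent, normal and local, then
$\tau_{R^h}\cap R=\tau_R=\tau_{\widehat R}\cap R$.
\item If $R$ is excellent, then $\tau_R$ is the intersection of the traces of
the generically \'etale finite extension domains of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) are in \cite[Lem.~3.2.3]{DT}, part (5) is
\cite[Prop.~4.1.7]{DT}, and part (6) is \cite[Cor.~4.2.6]{DT}. For (3), choose
a prime $\mathfrak q$ of $S$ over $(0)$; then
$\tau_{(S/\mathfrak q)/R}\subseteq\tau_{S/R}$. For (4), clearing denominators
shows that every finite extension domain of $R'$ is a localization of one of
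$R$. Hence $\tau_{R'}=\bigcap_S\tau_{S/R}R'$ by (1), and both claims follow.
\end{proof}

\subsection{Cartier modules}
A \emph{Cartier module} on a scheme $X$ is a quasi-coherent sheaf
$\mathcal F$ with an $\cO_X$-linear map
$\kappa\colon F_*\mathcal F\to\mathcal F$. For a line bundle $N$, the
projection formula gives maps
\[
\kappa^e\colon F^e_*(\mathcal F\otimes N^{p^e})\to\mathcal F\otimes N.
\]
The canonical sheaf of a smooth variety over a perfect field is a Cartier
module under the trace $\Tr$ of Frobenius.

\begin{theorem}[{\cite[Props.~2.14 and 4.9]{BB11}}]\label{thm:BB}
Let $(\mathcal F,\kappa)$ be a coherent Cartier module on a noetherian
separated $F$-finite scheme.
\begin{enumerate}
\item The descending chain of images $\kappa^e(F^e_*\mathcal F)$ stabilizes.
\item If $\kappa$ is surjective, only finitely many closed sets occur as
$\Supp(\mathcal F/\mathcal F')$ with $\mathcal F'$ a Cartier submodule.
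\end{enumerate}
\end{theorem}

The next lemma is a relative form of Anderson's observation \cite{And00} that
$p^{-1}$-linear maps contract degrees.

\begin{lemma}\label{lem:contract}
Let $\rho\colon Y\to X$ be an affine morphism of finite type between
noetherian $F$-finite schemes, and let $\mathcal G$ be a coherent Cartier
module on $Y$. Then the Cartier submodule of $\rho_*\mathcal G$ generated by a
coherent $\cO_X$-submodule is coherent.
\end{lemma}

\begin{proof}
The Cartier submodule generated by $\mathcal F_0$ is
$\sum_{e\geq0}\kappa^e(F^e_*\mathcal F_0)$, so the question is local on $X$.
Let $X=\Spec A$, and regard $\mathcal G$ as a module $G$ over
$A[x_1,\dots,x_n]$ with generators $m_1,\dots,m_r$. Let $G_d$ be the $A$-span
of the $x^am_j$ with $|a|\leq d$. Choose generators $b_1,\dots,b_s$ of $F_*A$
over $A$. Then choose $N$ such that $G_N$ contains the finitely many elements
$\kappa(b_lx^cm_j)$ with $0\leq c_i<p$ for all $i$.

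Every element of $G_d$ is a sum of terms $\alpha^px^{pa}b_lx^cm_j$ with
$\alpha\in A$ and $p|a|\leq d$. Hence
$\kappa(G_d)\subseteq G_{\lfloor d/p\rfloor+N}\subseteq G_d$ for $d\geq2N$.
These finitely generated Cartier submodules exhaust $G$, and the lemma
follows.
\end{proof}

\section{Traces of cones over curves}\label{sec:cones}

Throughout this section $k=\overline{\mathbf F}_p$, and $C$ is an ordinary
smooth projective curve of genus two over $k$. Ordinary means that Frobenius
is injective on $H^1(C,\cO_C)$; such curves exist for every $p$ \cite{Kob75}.
For a $k$-algebra $B$ we write $C_B=C\times\Spec B$. The symbol $\omega$
denotes $\omega_C$ or its pullback to $C_B$.

\subsection{Cartier modules on a curve}

\begin{definition}
Let $K\supseteq k$ be a field. A line bundle $M$ of degree zero on $C_K$ is
\emph{general} if, after base change to $\overline K$, it is not torsion and
the Frobenius maps $H^1(M^{p^e})\to H^1(M^{p^{e+1}})$ are injective for all
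$e\geq0$.
\end{definition}

Fix $x_0\in C(k)$. On $C\times C$ consider
\[
\mathcal M=\cO\bigl(\Delta-\{x_0\}\times C\bigr)
\qquad\text{and}\qquad
\cL=\mathrm{pr}_1^*\omega\otimes\mathcal M^{-1},
\]
where $\Delta$ is the diagonal. We view these as families of line bundles on
the first factor, parametrized by the second. The fiber
$\mathcal M_x=\cO_C(x-x_0)$ is torsion for every $x\in C(k)$, because it is
defined over a finite field. It is trivial only for $x=x_0$.

\begin{lemma}\label{lem:general}
The fiber $M$ of $\mathcal M$ over the generic point of $C$ is general.
\end{lemma}

\begin{proof}
The map from $C$ to its Jacobian defined by $\mathcal M$ is not constant, and
the $n$-torsion of the Jacobian is finite for each $n$. So $M$ is not torsion.

Let $\mathcal B=F_*\cO_C/\cO_C$. Since $C$ is ordinary,
$H^0(C,\mathcal B)=0$. As $\mathcal M_{x_0}$ is trivial, semicontinuity gives
$H^0(\mathcal B\otimes M^{p^e})=0$ on the geometric generic fiber, for each
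$e$. This group surjects onto the kernel of
$H^1(M^{p^e})\to H^1(M^{p^{e+1}})$.
\end{proof}

\begin{proposition}\label{prop:curve}
Let $K\supseteq k$ be algebraically closed and let $M$ be a general line
bundle on $C_K$.
\begin{enumerate}
\item If $\mathcal K$ is a coherent Cartier module on $C_K$ whose structure map
is surjective, then $H^1(\mathcal K\otimes M^{-1})=0$.
\item If $\mathcal F\to\omega$ is a surjection of coherent Cartier modules on
$C_K$, then $H^0(\mathcal F\otimes M^{-1})\to H^0(\omega\otimes M^{-1})$ is
surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sheaf $\mathcal E=\mathcal Hom(\mathcal K,\omega)$ is locally free.
By duality for the finite map $F$, the surjection $F_*\mathcal K\to\mathcal K$
induces an injection $\gamma\colon\mathcal E\to F_*\mathcal E$. By Serre
duality we must show that $H^0(\mathcal E\otimes M)=0$.

Suppose that $s_0$ is a nonzero section. Write $s_0=v\otimes m$, where $m$ is
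a nonzero rational section of $M$ and $v$ lies in the generic fiber of
$\mathcal E$. For every $e$ we obtain a nonzero global section
\[
s_e=\gamma^e(v)\otimes m^{p^e}\in H^0(\mathcal E\otimes M^{p^e}).
\]
Let $W_e$ be the span of $\{\gamma^i(v):i\geq e\}$ over the function field.
These nonzero spaces decrease, so we may fix $e$ with $W_e=W_{e+1}=:W$. Then
$\gamma(W)$ spans $W$. Put $r=\dim W$. The vectors
$\gamma^e(v),\dots,\gamma^{e+r-1}(v)$ form a basis of $W$: as soon as one term
of this sequence lies in the span of its predecessors, that span is
$\gamma$-stable and so equals $W$.

Let $\mathcal W\subseteq\mathcal E$ be the subbundle with generic fiber $W$.
The map $F^*\mathcal W\to\mathcal W$ induced by $\gamma$ is generically
surjective, so its determinant is a nonzero section of
$(\det\mathcal W)^{1-p}$. Also $s_e\wedge\dots\wedge s_{e+r-1}$ is a nonzero
section of $\det\mathcal W\otimes M^n$, where $n=p^e+\dots+p^{e+r-1}$. Hence
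$M^{n(p-1)}$ has a nonzero section. This bundle has degree zero, so it is
trivial. This contradicts the assumption that $M$ is not torsion.

(2) Let $\mathcal K$ be the kernel of $\mathcal F\to\omega$. By Theorem
\ref{thm:BB}(1), there is an $e$ such that the structure map of
$\mathcal K'=\kappa^e(F^e_*\mathcal K)$ is surjective. The connecting maps
give a commutative square
\[
\begin{array}{ccc}
H^0(\omega\otimes M^{-p^e})&\longrightarrow&H^1(\mathcal K\otimes M^{-p^e})\\[2pt]
\downarrow{\scriptstyle\Tr^e}&&\downarrow{\scriptstyle\kappa^e}\\[2pt]
H^0(\omega\otimes M^{-1})&\xrightarrow{\ \delta\ }&H^1(\mathcal K\otimes M^{-1}).
\end{array}
\]
The left map is dual to the injection $H^1(M)\to H^1(M^{p^e})$, so it is
surjective. The right map factors through $H^1(\mathcal K'\otimes M^{-1})$,
which vanishes by (1). Therefore $\delta=0$.
\end{proof}

\subsection{A lower bound for traces}
Let $B$ be a regular ring, essentially of finite type over a field containing
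$k$. Let $\cL_1,\dots,\cL_r$ be line bundles on $C_B$ of positive degree on the
fibers. For $u\in\mathbf N^r$ put
$\cL^u=\cL_1^{u_1}\otimes\dots\otimes\cL_r^{u_r}$, and define
\[
R(B;\cL_1,\dots,\cL_r)=\bigoplus_{u\in\mathbf N^r}H^0(C_B,\cL^u).
\]
This is the ring of global functions on the regular scheme
$Y=\Spec_{C_B}\bigoplus_u\cL^u$, and its formation commutes with flat base
change. Since the $\cL_i$ are ample, it is a finitely generated $B$-algebra.
If $B$ is a domain, it is a normal domain with the same function field as $Y$.
We write $\epsilon_1,\dots,\epsilon_r$ for the standard basis of
$\mathbf N^r$.

\begin{proposition}\label{prop:lower}
Let $K\supseteq k$ be a field, $B$ a smooth $K$-algebra, and
$R=R(B;\cL_1,\dots,\cL_r)$. Suppose that $\cL_1$ is the pullback of
$\omega\otimes M^{-1}$ for a general line bundle $M$ on $C_K$. Then
$R_{\epsilon_1}\subseteq\tau_{S/R}$ for every cover $S$ of $R$.
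\end{proposition}

\begin{proof}
By Proposition \ref{prop:DT}(1) and faithful flatness, we may assume that $K$
is algebraically closed. Since
$R_{\epsilon_1}=H^0(C_K,\omega\otimes M^{-1})\otimes_KB$, it is enough to treat
an element $g\in H^0(C_K,\omega\otimes M^{-1})$. Let $\rho\colon Y\to C_K$ be
the projection. It is affine and of finite type.

We first make $\rho^*\omega$ a Cartier module. Choose a Frobenius splitting
$\beta$ of the regular $F$-finite ring $B$. As $K$ is perfect,
$\Tr\otimes\beta$ is a Cartier structure on the sheaf $\omega\otimes_KB$ on
$C_B$. Twisting gives maps
$F_*(\omega\otimes\cL^{pu})\to\omega\otimes\cL^u$. Define $\kappa$ on
$\bigoplus_v\omega\otimes\cL^v$ by these maps for $v\in p\mathbf N^r$, and by
zero on the other summands. This is an $\cO_Y$-linear map
$F_*\rho^*\omega\to\rho^*\omega$. Because $\beta(1)=1$, the inclusion
$\omega\subseteq\rho_*\rho^*\omega$ is a map of Cartier modules on $C_K$.

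Now put
\[
\mathcal S=\cO_Y\otimes_RS,\qquad
\mathcal G=\mathcal Hom_{\cO_Y}(\mathcal S,\rho^*\omega).
\]
The rule $(\kappa\varphi)(s)=\kappa(\varphi(s^p))$ makes $\mathcal G$ a
coherent Cartier module on $Y$. Evaluation at $1$ is a map of Cartier modules
$\mathcal G\to\rho^*\omega$. It is surjective, since $Y$ is regular and regular
rings are splinters \cite{Hoc73}. As $\rho$ is affine,
$\rho_*\mathcal G\to\rho_*\rho^*\omega$ is also surjective.

Choose a coherent subsheaf of $\rho_*\mathcal G$ whose image is exactly
$\omega$, and let $\mathcal F$ be the Cartier submodule it generates. The image
of $\mathcal F$ is still $\omega$, and $\mathcal F$ is coherent by Lemma
\ref{lem:contract}. By Proposition \ref{prop:curve}(2), $g$ lifts to
\[
H^0(C_K,\mathcal F\otimes M^{-1})\subseteq
\Hom_{\cO_Y}\bigl(\mathcal S,\rho^*(\omega\otimes M^{-1})\bigr).
\]
The sheaf $\rho^*(\omega\otimes M^{-1})=\bigoplus_u\cL^{u+\epsilon_1}$ is an
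ideal of $\cO_Y$. We have thus found a map $\mathcal S\to\cO_Y$ sending $1$ to
$g\in R_{\epsilon_1}$. On global sections it gives an $R$-linear map
$S\to H^0(Y,\mathcal S)\to R$ sending $1$ to $g$.
\end{proof}

\subsection{An upper bound for traces}
In this subsection $A$ is a discrete valuation ring essentially of finite type
over $k$, with uniformizer $t$. We write $C_n=C_{A/t^n}$.

\begin{lemma}\label{lem:kill}
Let $\mathcal N$ be a line bundle on $C_A$ whose restriction to $C_1$ is the
base change of a torsion line bundle on $C$. For every $n\geq1$ there is a
finite morphism $h\colon C'\to C$ of smooth projective curves over $k$ such
that pullback along $h$ is zero on $H^1(C_n,\mathcal N)$ and on
$H^1(C_n,\omega)$.
\end{lemma}

\begin{proof}
The group $H^1(C_n,\omega)$ is killed by the relative Frobenius with target
$C$, because $\omega$ pulls back to a bundle of degree $2p>2$ on a curve of
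genus two. After a further cover we may assume that the given torsion bundle
becomes trivial.

We use Serre's observation that $H^1(C',\cO_{C'})$ is killed by a finite cover
of $C'$. Indeed, multiplication by $p$ on the Jacobian $J$ of $C'$ acts as zero
on $H^1(J,\cO_J)\cong H^1(C',\cO_{C'})$, so the normalization of a component of
its pullback to $C'$ is such a cover.

Suppose inductively that $h$ kills $H^1(\mathcal N/t^i)$; for $i=0$ there is
nothing to check. The kernel of
$h^*\mathcal N/t^{i+1}\to h^*\mathcal N/t^i$ is isomorphic to
$\cO_{C'}\otimes_kA/t$. So the pullback of $H^1(\mathcal N/t^{i+1})$ lies in the
image of $H^1(C',\cO_{C'})\otimes_kA/t$, and one more cover kills it.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $R=R(A;\cL_1,\dots,\cL_r)$, and suppose that
$\cL_r=\omega\otimes\mathcal N^{-1}$ with $\mathcal N$ as in Lemma
\ref{lem:kill}. Let $\fm$ be the homogeneous maximal ideal of $R$, and let
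$\fa=\bigoplus_{u\neq0,\epsilon_r}R_u$. Then $\tau_{R_\fm}\subseteq\fa R_\fm$.
\end{proposition}

\begin{proof}
Fix $n$, choose $h$ as in Lemma \ref{lem:kill}, and let
$S=\bigoplus_uH^0(C'_A,h^*\cL^u)$. This is a graded cover of $R$, so
$\tau_{S/R}$ is homogeneous.

Let $g\in\tau_{S/R}$ have degree $u\in\{0,\epsilon_r\}$. Then $g=\varphi(1)$ for
a homogeneous map $\varphi\colon S\to R$ of degree $u$. Restrict $\varphi$ to
the degrees in $\mathbf N\epsilon_1$ and sheafify on
$C_A=\operatorname{Proj}\bigoplus_iR_{i\epsilon_1}$. This gives a map
$h_*\cO_{C'_A}\to\cL^u$ sending $1$ to $g$. Hence multiplication by $g$,
\[
H^1(C_n,\omega\otimes\cL^{-u})\to H^1(C_n,\omega)=A/t^n,
\]
factors through pullback along $h$. The bundle $\omega\otimes\cL^{-u}$ is
$\omega$ or $\mathcal N$, so this map is zero. By Serre duality over $A/t^n$,
the restriction of $g$ to $C_n$ vanishes, that is, $g\in t^nR_u$.

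Thus $\tau_{S/R}\subseteq\fa+t^nR$. By Proposition \ref{prop:DT}(1),(3) we get
$\tau_{R_\fm}\subseteq(\fa+t^nR)R_\fm$ for all $n$. Krull's intersection
theorem finishes the proof.
\end{proof}

\subsection{Localization, Henselization and completion}
Let $K=k(C)$, and let $M$ be the general line bundle on $C_K$ from Lemma
\ref{lem:general}. By Riemann--Roch, $H^0(C_K,\omega\otimes M^{-1})$ is
one-dimensional.

\begin{theorem}\label{thm:loc}
Let $\Spec B=C\setminus\{x_0\}$, let $R=R(B;\cL)$, and let $\fp=R_{\geq1}$.
Then $R$ is a normal Cohen--Macaulay domain of dimension three, and $\fp$ has
height two. For every maximal ideal $\fm\supseteq\fp$,
\[
\tau_{R_\fm}\subseteq R_{\geq2}R_\fm,
\qquad\text{whereas}\qquad
\tau_{R_\fp}\not\subseteq R_{\geq2}R_\fp.
\]
Consequently $\tau_{R_\fm}R_\fp\subsetneq\tau_{R_\fp}$, and neither $\tau_R$
nor $\tau_{R_\fm}$ is the trace of a finite extension domain.
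\end{theorem}

\begin{proof}
The ring $R$ is a normal domain of dimension three with $R/\fp=B$. For
$x\neq x_0$ we have $H^1(C,\cL_x^i)=0$ for all $i\geq1$, since $\mathcal M_x$
is nontrivial. Hence $R$ is flat over $B$, and its fibers are the section rings
of the $\cL_x$. These are normal of dimension two, so $R$ is Cohen--Macaulay.

A maximal ideal $\fm\supseteq\fp$ corresponds to a closed point $x$ of
$\Spec B$, and $\mathcal M_x$ is torsion. Proposition \ref{prop:upper}, with
$A=\cO_{C,x}$ and $r=1$, gives the first inclusion.

On the other hand, $R_\fp$ is a localization of
$R\otimes_BK=R(K;\omega\otimes M^{-1})$. By Propositions \ref{prop:lower} and
\ref{prop:DT}(4), $\tau_{R_\fp}$ contains the nonzero space $R_1\otimes_BK$.
This space injects into $R_\fp/R_{\geq2}R_\fp=K\oplus(R_1\otimes_BK)$.

Finally,
$\tau_RR_\fp\subseteq\tau_{R_\fm}R_\fp\subsetneq\tau_{R_\fp}$, so the last
assertion follows from Proposition \ref{prop:DT}(4).
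\end{proof}

For the second example the parameter space is $C\times C$, with the involution
$\iota$ that exchanges the factors. Let $A_1$ and $A_2$ be its local rings at
the generic points of $C\times\{x_0\}$ and $\{x_0\}\times C$. Put
\[
A'=A_1\cap A_2,\qquad A=(A')^\iota.
\]
Thus $A$ is the local ring of the symmetric square of $C$ at the generic point
of the curve $C+x_0$. The involution exchanges the two maximal ideals of $A'$.
Hence $A\to A'$ is finite \'etale of degree two, and $A\to A_1$ is essentially
\'etale with trivial residue field extension.

For $i=1,2$, let $\cL_i$ be the line bundle on $C_{A'}$ obtained from the
family $\cL$ by base change along the $i$-th projection $\Spec A'\to C$. The
involution exchanges $\cL_1$ and $\cL_2$, so it acts on
$R'=R(A';\cL_1,\cL_2)$ and exchanges the two gradings. Let $R=(R')^\iota$,
graded by total degree. By Galois descent $R'=R\otimes_AA'$, and $R$ is a
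normal domain of finite type over $A$. Let $Q$ be the localization of $R$ at
its homogeneous maximal ideal. It has dimension four.

\begin{theorem}\label{thm:hens}
We have $\tau_Q\subseteq R_{\geq2}Q$. Neither
$\tau_{Q^h}\subseteq R_{\geq2}Q^h$ nor
$\tau_{\widehat Q}\subseteq R_{\geq2}\widehat Q$ holds. In particular,
$\tau_QQ^h\subsetneq\tau_{Q^h}$ and
$\tau_Q\widehat Q\subsetneq\tau_{\widehat Q}$.
\end{theorem}

\begin{proof}
Let $Q_1$ be the localization of $R\otimes_AA_1=R(A_1;\cL_1,\cL_2)$ at its
homogeneous maximal ideal. The map $Q\to Q_1$ is local and essentially \'etale
with trivial residue field extension. So $Q_1^h=Q^h$ and
$\widehat{Q_1}=\widehat Q$. Applying Proposition \ref{prop:DT}(5) to both $Q$
and $Q_1$ gives
\[
\tau_Q\subseteq\tau_{Q_1},\qquad
\tau_{Q_1}\subseteq\tau_{Q^h},\qquad
\tau_{Q_1}\subseteq\tau_{\widehat Q}.
\]
Put $V_i=H^0(C_{A_1},\cL_i)$. Then
\[
Q/R_{\geq2}Q=A\oplus R_1,\qquad
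Q_1/R_{\geq2}Q_1=A_1\oplus V_1\oplus V_2.
\]

The second projection sends the closed point of $\Spec A_1$ to $x_0$, and
$\mathcal M_{x_0}$ is trivial. By Proposition \ref{prop:upper}, the ideal
$\tau_{Q_1}$ maps to zero in $A_1\oplus V_2$, and hence so does $\tau_Q$. But
\[
R_1=\{\iota(g)+g: g\in H^0(C_{A'},\cL_2)\},
\]
and the torsion-free $A'$-module $H^0(C_{A'},\cL_2)$ embeds in its localization
$V_2$. So $A\oplus R_1\to A_1\oplus V_2$ is injective. This proves
$\tau_Q\subseteq R_{\geq2}Q$.

The first projection $\Spec A_1\to C$ factors through the generic point
$\Spec K$. It identifies $A_1$ with the local ring of $C_K$ at $x_0$. Choose an
affine neighborhood $\Spec B\subseteq C_K$ of that point. The bundles $\cL_1$
and $\cL_2$ are defined on $C_B$, where $\cL_1$ is the pullback of
$\omega\otimes M^{-1}$. Moreover $Q_1$ is a localization of
$R(B;\cL_1,\cL_2)$. Propositions \ref{prop:lower} and \ref{prop:DT}(4) give
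$V_1\subseteq\tau_{Q_1}$.

A nonzero element of $V_1$ therefore lies in $\tau_{Q^h}$ and in
$\tau_{\widehat Q}$. It does not lie in $R_{\geq2}Q_1$. By faithful flatness
over $Q_1$, it lies in neither $R_{\geq2}Q^h$ nor $R_{\geq2}\widehat Q$.
\end{proof}

\section{The stable trace}\label{sec:stable}

In this section $R$ is noetherian and $F$-finite, and hence excellent. An ideal
$I$ is \emph{uniformly $F$-compatible} \cite{Sch10} if $\Phi(I)\subseteq I$. We
call $I$ \emph{stable} if $\Phi(I)=I$. If $I$ is uniformly $F$-compatible, the
descending chain $\Phi^n(I)$ is eventually constant
\cite[Prop.~2.13]{Bli13}. Its limit $\underline I$ is the largest stable ideal
contained in $I$.

\subsection{A chain condition}
The following proposition replaces the finiteness of the set of compatible
ideals used in \cite{DT}. For rings of finite type over an $F$-finite field it
is due to Blickle \cite{Bli13}. We deduce it from the case of a single operator
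by adjoining variables.

\begin{proposition}\label{prop:dcc}
The stable ideals of $R$ satisfy the descending chain condition.
\end{proposition}

\begin{proof}
Let $I$ be stable. We first claim that only finitely many sets $\Supp(I/J)$
occur as $J$ runs over the uniformly $F$-compatible ideals contained in $I$.

Since $R$ is noetherian, $I=\sum_a\varphi_a(F^{e_a}_*I)$ for finitely many maps
$\varphi_a\colon F^{e_a}_*R\to R$, say with $1\leq e_a\leq E$. For an ideal $J$
put $N(J)=\bigoplus_{e=0}^{E-1}F^e_*J$. Consider the following maps from
$F_*N(R)=\bigoplus_{e=1}^EF^e_*R$ to $N(R)$:
\begin{itemize}
\item for $1\leq e<E$, the projection to $F^e_*R$ followed by its inclusion in
$N(R)$;
\item for each $a$, the projection to $F^{e_a}_*R$ followed by $\varphi_a$,
with values in the summand $R$.
\end{itemize}
List them as $\psi_1,\dots,\psi_s$. Each sends $F_*N(J)$ into $N(J)$ when $J$
is uniformly $F$-compatible, and $\sum_l\psi_l(F_*N(I))=N(I)$.

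Let $P=\mathbf F_p[x_1,\dots,x_s]$. Let $\lambda_l\colon F_*P\to P$ extract the
coefficient of $x_l$ with respect to the monomial basis of $F_*P$. Then
$\kappa=\sum_l\psi_l\otimes\lambda_l$ makes $N(I)\otimes_{\mathbf F_p}P$ a
coherent Cartier module over $R[x_1,\dots,x_s]$. The map $\kappa$ is surjective
because $\kappa(m\otimes x_l)=\psi_l(m)\otimes1$. Each $N(J)\otimes P$ is a
Cartier submodule, and the support of the quotient is the preimage of
$\Supp(I/J)$. The claim now follows from Theorem \ref{thm:BB}(2).

Next, the annihilator of such an $I/J$ is a radical ideal. Indeed, if
$c^{p^n}I\subseteq J$, then
\[
cI=c\,\Phi^n(I)\subseteq\Phi^n(c^{p^n}I)\subseteq J.
\]

Now let $I_1\supseteq I_2\supseteq\cdots$ be stable ideals. By the claim, for
each $i$ the increasing sets $\Supp(I_i/I_j)$ are equal to one closed set $Z_i$
for $j\gg i$. The $Z_i$ decrease, so after dropping finitely many terms they
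all equal a closed set $Z$. Suppose that $Z$ is nonempty, and let $\fp$ be one
of its generic points. Then $(I_1/I_j)_\fp$ has finite length and radical
annihilator, so it is killed by $\fp$. Thus every $(I_j)_\fp$ lies between
$\fp(I_1)_\fp$ and $(I_1)_\fp$, and the localized chain stabilizes. This means
that $\fp\notin Z_j$ for $j\gg0$, a contradiction. So $Z$ is empty and the
chain stabilizes.
\end{proof}

\subsection{A single cover}
Let $R$ be a domain. By Proposition \ref{prop:DT}(2), $\tau_R$ is uniformly
$F$-compatible. We define the \emph{stable trace} of $R$ to be
$\sigma_R=\underline{\tau_R}$.

\begin{theorem}\label{thm:stable}
Let $R$ be a noetherian $F$-finite domain.
\begin{enumerate}
\item There is a generically \'etale finite extension domain $S$ of $R$ with
$\sigma_R=\underline{\tau_{S/R}}$.
\item Let $R'$ be a nonzero localization of $R$ or, when $R$ is normal and
local, one of $R^h$ and $\widehat R$. Then $\sigma_{R'}=\sigma_RR'$.
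\item $\mathbf V(\sigma_R)=\mathbf V(\tau_R)$ is the non-splinter locus of $R$.
\item If $R$ is $F$-pure, then $\sigma_R=\tau_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $T$ run over the generically \'etale finite $R$-subalgebras of $R^+$.
By Proposition \ref{prop:dcc}, the ideals $\underline{\tau_{T/R}}$ have a
minimal member $\underline{\tau_{S/R}}$. Any two such subalgebras lie in a
third, and traces decrease under inclusion. So this member is contained in all
the others. Proposition \ref{prop:DT}(6) now gives
\[
\underline{\tau_{S/R}}\subseteq\tau_R\subseteq\tau_{S/R}.
\]
Applying $\Phi^n$ for $n\gg0$ proves (1).

(2) In each case $R'$ is an $F$-finite domain, flat over $R$, and
$R'\otimes_RF^e_*R\to F^e_*R'$ is an isomorphism for all $e$. It follows that
$F^e_*I$ and $\Hom_R(F^e_*R,R)$ commute with base change to $R'$. So
$\Phi(IR')=\Phi(I)R'$ for every ideal $I$. With $S$ as in (1), Proposition
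\ref{prop:DT} gives
\[
\tau_RR'\subseteq\tau_{R'}\subseteq\tau_{S\otimes_RR'/R'}=\tau_{S/R}R'.
\]
For $n\gg0$, the operator $\Phi^n$ takes both outer ideals to $\sigma_RR'$ and
the middle one to $\sigma_{R'}$.

(4) An $F$-finite $F$-pure ring has a Frobenius splitting $\varphi$, and
$c=\varphi(F_*c^p)$ for every $c$. Hence every uniformly $F$-compatible ideal
is stable.

(3) If $R_\fp$ is a splinter, then it is $F$-pure and $\tau_{R_\fp}=R_\fp$. By
(2) and (4), $\sigma_R\not\subseteq\fp$, and so $\tau_R\not\subseteq\fp$.
Conversely, if $\tau_R\not\subseteq\fp$, then $\tau_{R_\fp}=R_\fp$ by
Proposition \ref{prop:DT}(4), and $R_\fp$ is a splinter.
\end{proof}

Part (3) gives a test element theorem for plus closure.

\begin{corollary}
Let $R$ be a noetherian $F$-finite domain, and let $c\neq0$ be an element such
that $R_c$ is a splinter. Then there is an $n$ with
$c^n(IR^+\cap R)\subseteq I$ for every ideal $I$ of $R$.
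\end{corollary}

\begin{proof}
By Theorem \ref{thm:stable}(3), some power $c^n$ lies in $\tau_R$. If
$z\in IR^+\cap R$, then $z\in IS$ for a finite extension domain $S$. Choose
$\varphi\in\Hom_R(S,R)$ with $\varphi(1)=c^n$. Then $c^nz=\varphi(z)\in I$.
\end{proof}

\begin{remark}\label{rem:end}
The big test ideal $\tau_b(R)$ is the smallest nonzero uniformly
$F$-compatible ideal \cite{Sch10}. By Theorem \ref{thm:stable}(3),
$\sigma_R\neq0$, so
\[
\tau_b(R)\subseteq\sigma_R\subseteq\tau_R.
\]
If $R$ is normal of dimension at most two, then $R/\tau_b(R)$ has finite
length. The traces of finite covers then stabilize, so the dimension in Theorem
\ref{thm:loc} is the least possible. That theorem and Theorem
\ref{thm:stable}(2) also show that the inclusion $\sigma_R\subseteq\tau_R$ can
be strict: in the notation of Theorem \ref{thm:loc},
$\sigma_{R_\fp}=\sigma_{R_\fm}R_\fp\subsetneq\tau_{R_\fp}$.
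\end{remark}

\end{document}
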